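# Bond corrections and an exponentially convergent KKR method for photons in lattices of touching spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photonic KKR method is modified so that it converges exponentially in the angular-momentum cutoff $L$ even when the spheres touch. Binomial weights replace the sharp cutoff, and two-centre matrices, independent of the Bloch momentum, are added to the standard structure constants. The secular matrix keeps its usual size. The radial profiles of $\varepsilon$ and $\mu$ may be discontinuous, complex and dispersive. Away from the free-photon poles, no band is lost and no spurious band appears. For homogeneous atoms, and for graded atoms with positive $\varepsilon$ and $\mu$, the convergence factor depends on geometry alone. It is below $0.915$ for the fcc and hcp close packings. The method uses only inward boundary values and has a variational form.

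## 1. Introduction

The KKR method [1] reduces a band calculation to the scattering data of one atom and the structure constants of the lattice. Its electromagnetic version goes back to Ohtaka [2]. Moroz [3] derived it from inward integral equations, both directly and variationally, and multiple-scattering formulations are given in [4]. The surface form of the variational method in [3] requires real, piecewise constant permittivity. Neither version comes with an error estimate.

Estimates have since been proved for scalar problems. Li, Chen and Gao [5] obtained superalgebraic convergence for the Schrödinger equation with muffin-tin potentials. Exponential convergence of multipole expansions is known for separated discs [6], separated dielectric spheres in electrostatics [7], and separated acoustic spheres [8]. The factor in [8] is $a_i/(d_{ij}-a_j)$, for radii $a_i,a_j$ and centre distance $d_{ij}$, and it tends to one as the gap closes. Yet self-assembled crystals consist of touching spheres, for which the convergence of band calculations is a practical concern [9]. We know of no published exponential estimate for Maxwell bands in that case.

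Here we construct a KKR method which converges exponentially at contact, with an error bound uniform in the gaps. High multipoles are summed separately for each pair of neighbours. A smooth cutoff then makes the coupling between different pairs exponentially small, and this estimate is the main step.

Several ingredients are borrowed. Summation by pairs is Faddeev's idea [10]. Pair corrections are used in Stokesian dynamics [11] and in the recent two-body bases of [12], and image methods [13] serve a similar purpose. Absorbing part of the scattering into the structure constants is the principle of screened KKR [14]. The weights are those of Euler summation, whose effect on the Gibbs phenomenon is analysed in [15]. The new results are the secular equation (16) and Theorems 1–3.

## 2. Integral equations for touching atoms

### 2.1 Preliminaries

The atoms are disjoint open balls $B_i$ with centres $x_i$ and radii $a_i$. They are arranged periodically, with finitely many in a primitive cell $\Omega$, and their closures may touch. We set $c=1$, and $\varepsilon=\mu=1$ in the host. For $\Psi=(\mathbf E,\mathbf H)$ the Maxwell equations read

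$$\mathcal M\Psi=\omega(1+V)\Psi,\qquad \mathcal M\Psi=(i\nabla\times\mathbf H,\,-i\nabla\times\mathbf E),\qquad V=\mathrm{diag}(\varepsilon-1,\mu-1).\tag{1}$$

A *Bloch wave* is a nonzero, locally square integrable weak solution with real Bloch momentum $k$.

The frequency ranges over an open set $D$ with compact closure in $\mathrm{Re}\,\omega>0$. In each atom, $\varepsilon$ and $\mu$ are measurable functions of the distance $r$ to the centre, and are holomorphic in $\omega$ with values in $L^\infty$. We assume that, for fixed angles $\theta_E,\theta_M\in(-\pi/2,\pi/2)$ and positive $c_0,C_0$,

$$\mathrm{Re}(e^{-i\theta_E}\varepsilon)\ge c_0,\qquad \mathrm{Re}(e^{-i\theta_M}\mu)\ge c_0,\qquad |\varepsilon|+|\mu|\le C_0 .\tag{2}$$

This allows dielectrics, absorbing metals, and layered combinations of them. We call the atoms *simple* if each one either is homogeneous or has real positive $\varepsilon$ and $\mu$.

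Let $g_0=\cos(\omega|x|)/4\pi|x|$, and let $g_k$ be the Bloch Green function of $-\nabla^2-\omega^2$. The latter has poles at $\omega^2=|k+K|^2$, with $K$ in the reciprocal lattice. Throughout, $(\omega,k)$ lies in a compact set $\mathcal K$ which avoids these poles. The operators

$$\mathcal G_0=(\omega^2+\omega\mathcal M+\nabla\,\mathrm{div})\,g_0*,\qquad \mathcal G_k=(\omega^2+\omega\mathcal M+\nabla\,\mathrm{div})\,g_k*\tag{3}$$

are bounded between $L^2$ spaces of bounded sets, and satisfy $(\mathcal M-\omega)\mathcal G=\omega$. Thus Bloch waves are the nonzero solutions of $\Psi=\mathcal G_kV\Psi$. We write $X^\dagger(\omega)=X(\bar\omega)^*$. Constants $C$ never depend on $L$.

### 2.2 Free multipoles and structure constants

Consider an atom of radius $a$ at the origin. A *channel* is $\gamma=(\alpha,l,m)$, with $\alpha=E,M$ and $l\ge1$. Put $\nu=l+\frac12$, $\mathbf L=-ix\times\nabla$, $f=\chi(r)Y_{lm}/r$, and

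$$W^E[\chi]=\sqrt{a/l}\,\big(i\varepsilon^{-1}\nabla\times\mathbf Lf,\ \omega\mathbf Lf\big),\qquad W^M[\chi]=\sqrt{a/l}\,\big(\omega\mathbf Lf,\ -i\mu^{-1}\nabla\times\mathbf Lf\big).$$

Let $(p,\tilde p)=(\varepsilon,\mu)$ for $\alpha=E$, and $(p,\tilde p)=(\mu,\varepsilon)$ for $\alpha=M$. The field $W[\chi]$ solves (1) when

$$(\chi'/p)'+\big(\omega^2\tilde p-l(l+1)/pr^2\big)\chi=0 .\tag{4}$$

Different channels are orthogonal in $L^2(B)$, and

$$\|W[\chi]\|^2=a(l+1)\int_0^a\Big[|p|^{-2}\Big(|\chi'|^2+\frac{l(l+1)}{r^2}|\chi|^2\Big)+|\omega\chi|^2\Big]dr .\tag{5}$$

In the host, the regular and irregular solutions of (4) are

$$\xi=\frac{(r/a)^{l+1}}{l+1}\,\hat\jmath_\nu(\omega r),\qquad \eta=\frac{(a/r)^{l}}{2l+1}\,\hat y_\nu(\omega r),$$

where $\hat\jmath_\nu(z)=\Gamma(\nu+1)(2/z)^\nu\mathrm J_\nu(z)$ and $\hat y_\nu(z)=-\pi(z/2)^\nu\mathrm Y_\nu(z)/\Gamma(\nu)$. Their Wronskian is $\xi'\eta-\xi\eta'=1/[a(l+1)]$. Let $u_\gamma=W[\xi]$ and $o_\gamma=W[\eta]$, taken with $\varepsilon=\mu=1$. The standard expansion of the dyadic Green function becomes

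$$\mathcal G_0(x,y)=\sum_\gamma o_\gamma(x)\,u_\gamma^\dagger(y),\qquad |y|<|x|.\tag{6}$$

At $\omega=0$ the $u_\gamma$ are orthonormal gradients of harmonic polynomials. By (5) and the power series of $\hat\jmath_\nu$,

$$\|u_\gamma(\omega)-u_\gamma(0)\|=O(1/l).\tag{7}$$

Hence $\mathcal Jc=\sum c_\gamma u_\gamma$ is an isomorphism from $\ell^2$ onto the free $L^2$ solutions in the ball. We use the same letter for the direct sum over several atoms. Changing the radius from $a$ to $a'$ multiplies $u_\gamma$ by $(a/a')^\nu$.

On the atoms of one cell, subtract from $\mathcal G_k$ the action of $\mathcal G_0$ of each atom on itself. The difference $\mathcal G'$ is bounded, satisfies $\mathcal G'^\dagger=\mathcal G'$, and takes its values in the free solutions. Therefore

$$\mathcal G'=\mathcal JG\mathcal J^\dagger\tag{8}$$

with $G=G^\dagger$ bounded on $\ell^2$. No gap between the atoms is needed for this. By (6), the entries of $G$ re-expand Bloch sums of irregular multipoles in regular ones. Up to normalization they are the usual vector structure constants, which are finite combinations of the scalar ones [4]. The entries are holomorphic in $\omega$ and $G$ is locally bounded, so $G$ is holomorphic.

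In the same way, the action of $\mathcal G_0$ from $B_j$ to a different atom $B_i$ equals $\mathcal J_iN_{ij}\mathcal J_j^\dagger$. Here $N_{ij}$ is the usual translation matrix, and $\|N_{ij}\|\le C$ whatever the gap.

### 2.3 Inward equations

Let $\chi$ be the solution of (4) in the atom for which (5) is finite, and put $U_\gamma=W[\chi]$. Continue $\chi$ outside as $d\,\xi+n\,\eta$. The tangential fields are continuous when $\chi$ and $\chi'/p$ are. This gives

$$d=a(l+1)\Big[\frac{\chi'}{p}\eta-\chi\eta'\Big]_{r=a-},\qquad n=a(l+1)\Big[\chi\xi'-\frac{\chi'}{p}\xi\Big]_{r=a-}.\tag{9}$$

Only inward limits occur. The following facts are proved in the Appendix.

**Lemma 1.** *There are $\beta\in(0,\pi/2)$ and $l_0\ge4$ with these properties.*

*(a) The solution $\chi$ is unique up to a factor and can be chosen holomorphic in $\omega$. For $l>l_0$ it can be normalized by $d=1$, and we then write $n=t_l$. For all channels, $C^{-1}\le\|U_\gamma\|\le C$.*

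*(b) For $l>l_0$,*

$$t_l=2\,\frac{1-\kappa_l}{1+\kappa_l}+O(1/l),\qquad |\kappa_l|\le C,\qquad \mathrm{Re}(e^{i\theta_\alpha}\kappa_l)\ge C^{-1}.\tag{10}$$

*(c) In the sector $|\arg(l-l_0)|\le\beta$, $t_l$ extends to a bounded holomorphic function of $l$. So do $\hat y_\nu(\omega r)$ and each of its $r$-derivatives, uniformly for $r$ in compact subsets of $(0,\infty)$.*

*The angle $\beta$ depends only on the constants in (2). For simple atoms any $\beta<\pi/2$ may be used.*

By (a), $\mathcal Uc=\sum c_\gamma U_\gamma$ is an isomorphism from $\ell^2$ onto the interior $L^2$ solutions. We regard $d$ and $n$ as bounded diagonal operators.

### 2.4 Relation of the volume and surface formulations

Subtract $\mathcal G_0VU_\gamma$ from the continued field $U_\gamma$. The result is a free solution in all space which belongs to the channel $\gamma$, so it is a multiple of $u_\gamma$. By (6), outside the atom it equals $d\,u_\gamma+\big(n-(\mathcal J^\dagger VU_\gamma)_\gamma\big)o_\gamma$. Hence

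$$\mathcal J^\dagger V\mathcal U=n,\qquad (1-\mathcal G_0V)\mathcal U=\mathcal Jd .$$

Together with (8), this gives on the atoms

$$(1-\mathcal G_kV)\,\mathcal U=\mathcal JA,\qquad A=d-Gn .\tag{11}$$

Every Bloch wave restricts to some $\mathcal Uc$ on the atoms. Thus $c\mapsto\mathcal G_kV\mathcal Uc$ is a bijection from $\ker A$ onto the space of Bloch solutions. The usual KKR method truncates $A$ at $l\le L$.

## 3. Photonic KKR method with bond corrections

### 3.1 The secular equation

Choose a periodic set of pairs $b=\{i,j\}$ of distinct atoms, called *bonds*. It must contain all touching pairs and only finitely many pairs at each atom. Let $N_b$ have the blocks $N_{ij}$ and $N_{ji}$, and no others. Put

$$N=\sum_bN_b,\qquad F=G-N .$$

Sums over bonds are locally finite and periodic. They act on Bloch sequences, $c_{i+R}=e^{ik\cdot R}c_i$, and their norms are taken over one cell.

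With $s=\lfloor\sqrt L\rfloor$, define the weights

$$w_l=2^{-(L-s)}\sum_{0\le j<l-s}\binom{L-s}{j}.\tag{12}$$

They lie in $[0,1]$, vanish for $l\le s$, and equal one for $l>L$. Their generating function is

$$\Phi(z)=\sum_lw_lz^l=\frac{z^{s+1}}{1-z}\Big(\frac{1+z}{2}\Big)^{L-s}.\tag{13}$$

We take $L$ so large that $s\ge l_0$, and define

$$h=wn=wt,\qquad S_b=(1-N_bh)^{-1}N_b,\tag{14}$$

$$S=\sum_bS_b,\qquad \Delta=S-N .\tag{15}$$

Each $S_b$ describes two spheres in free space and does not depend on $k$. So $k$ enters $\Delta$ only through finitely many phase factors. If $P_L$ projects on $l\le L$, the new secular equation is

$$\boxed{\ \det M_L(\omega,k)=0,\qquad M_L=P_L\big[d-(G+\Delta)(1-w)n\big]P_L .\ }\tag{16}$$

The matrix has $2L(L+2)$ rows per atom, as in the usual method.

To describe the rate, let $x^*=a_j(x-x_j)/|x-x_j|^2$ for $x$ outside $B_j$. Let $\rho$ be the supremum, over all $j$, of the following two quantities:

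$$\tfrac12(1+|x^*|),\qquad x\in B_i,\quad i\ne j,\quad \{i,j\}\text{ not a bond};\tag{17}$$

$$\tfrac12\big(1+2x^*\!\cdot y^*+|x^*|^2|y^*|^2\big)^{1/2},\qquad x\in B_i,\ y\in B_{i'},\quad \{i,j\}\ne\{i',j\}\text{ bonds}.\tag{18}$$

The first stays below one because all touching pairs are bonds. The second could reach one only if three atoms had a common boundary point, which is impossible for disjoint balls. Hence $\frac12\le\rho<1$.

**Theorem 1.** *Assume (2). There is $\rho_*<1$, depending only on the geometry and on $\beta$, and equal to $\rho$ for simple atoms, with the following property. For every $q\in(\rho_*,1)$ and all sufficiently large $L$, the operators*

$$Q_L=1+Sh,\qquad A_L=d-(G+\Delta)(1-w)n$$

*are well defined on $\mathcal K$ and satisfy*

$$\|Q_LA-A_L\|\le Cq^L,\qquad \|Q_L\|+\|Q_L^{-1}\|\le C .\tag{19}$$

*The constant and the threshold for $L$ are uniform over any compact family of centres and radii, touching configurations included, provided the bonds, the bounds (2), and a $q$ exceeding every $\rho_*$ are kept fixed.*

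Thus, for simple atoms, the material and the frequency affect the constant and the threshold, but not the rate.

As an example, take the fcc or hcp close packing, with the touching pairs as bonds. Other centres lie at distance at least $2\sqrt2\,a$, so (17) is below $0.78$. A touching neighbour is inverted into a ball of radius $\frac13$ centred at $\frac23e$, and the unit vectors $e$ are at least $60^\circ$ apart. Put $A_\pm=|x^*\pm y^*|^2/4$. Then $A_+\le(1+\sqrt3)^2/9$ and $|x^*||y^*|\le A_++A_-\le1$. The bracket in (18) is at most

$$1+2(A_+-A_-)+(A_++A_-)^2\le(1+A_+)^2 .$$

Consequently

$$\rho\le\frac{13+2\sqrt3}{18}<0.915 .\tag{20}$$

### 3.2 Distant atoms and three-centre terms

**Lemma 2.** *For $q>\rho_*$ and large $L$,*

$$\|hF\|+\|Fh\|\le Cq^L,\qquad \|N_bhN_{b'}\|\le Cq^L\quad(b\ne b').$$

*Proof. Distant atoms.* Choose $\lambda$ with $2\rho-1<\lambda<2q-1$. By (17), the ball of radius $a_j/\lambda$ about $x_j$ lies at a positive distance from every other atom not bonded to $j$. The kernel belonging to $F$ is therefore a bounded free solution in this larger ball. Expanding it there and rescaling $u_\gamma$ gives $\|\lambda^{-l}F\|\le C$. By (13),

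$$\|wF\|\le C\sup_lw_l\lambda^l\le C\,\Phi(\lambda)\le Cq^L .$$

The bound on $Fw$ follows from $F=F^\dagger$, and $t$ is bounded.

*Reduction of the three-centre term.* The product $N_bhN_{b'}$ vanishes unless $b=\{i,j\}$ and $b'=\{j,i'\}$. Put the origin at $x_j$ and write $a=a_j$. By (6), the operator $\mathcal J_iN_{ij}h_jN_{ji'}\mathcal J_{i'}^\dagger$ has the kernel

$$\sum_\gamma h_\gamma\,o_\gamma(x)\,o_\gamma^\dagger(y),\qquad x\in B_i,\ y\in B_{i'} .$$

This series converges locally uniformly in the open balls. It suffices to bound its sum by $Cq^L$.

Sum over $m$ by the addition theorem. For each $\alpha$, the kernel is then obtained by applying differential operators of order at most two in $x$ and in $y$, with bounded coefficients, to

$$\sum_l\frac{w_lt_l\,\hat y_\nu(\omega|x|)\,\hat y_\nu(\omega|y|)}{4\pi a\,l(2l+1)}\;\varrho^{\,l+1}\,\mathrm P_l(\cos\vartheta).$$

Here $\varrho=|x^*||y^*|<1$, $\vartheta$ is the angle between $x$ and $y$, and $\mathrm P_l$ is the Legendre polynomial. Differentiate through the smooth variables $|x|$, $|y|$, $\cos\vartheta$, and use Gegenbauer's formula [16, §18.10]:

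$$\mathrm P_l^{(j)}(\cos\vartheta)=c_j\frac{(l+j)!}{(l-j)!}\int_0^\pi(\cos\vartheta+i\sin\vartheta\cos\varphi)^{l-j}\sin^{2j}\!\varphi\,d\varphi ,$$

where $c_j$ depends only on $j$. The kernel becomes a finite sum of integrals over $\varphi$, with bounded coefficients, of series

$$\sum_lw_l\,f(l)\,z^{l-j},\qquad 0\le j\le4,\qquad z=\varrho\,(\cos\vartheta+i\sin\vartheta\cos\varphi).\tag{21}$$

By Lemma 1(c), $f$ is holomorphic in the sector and $|f(l)|\le C|l|^{M-2}$ for a fixed integer $M$. Moreover $|z|<1$, and $|1+z|/2\le\rho$ by (18).

*Summation of (21).* Write $f=l^Mf_0$ and apply Cauchy's formula to $f_0=O(|l|^{-2})$ on the boundary of the sector. For $l'$ on the ray $\arg(l'-l_0)=\pm\beta$ and real $l>l_0$, insert

$$\frac1{l-l'}=e_\pm\int_0^\infty e^{-(l-l')ve_\pm}\,dv,\qquad e_\pm=e^{\pm i(\pi/2-\beta)} .$$

Since $(l'-l_0)e_\pm$ is purely imaginary, we obtain

$$f_0(l)=\sum_\pm\int_0^\infty e^{-(l-l_0)ve_\pm}\,\phi_\pm(v)\,dv,\qquad |\phi_\pm|\le C .$$

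With $\zeta=ze^{-ve_\pm}$, the series (21) therefore equals

$$z^{l_0-j}\sum_\pm\int_0^\infty\zeta^{-l_0}\,\big[(\zeta\partial_\zeta)^M\Phi\big](\zeta)\,\phi_\pm(v)\,dv .\tag{22}$$

Let $\rho_\beta$ be the larger of $\rho$ and the supremum of $|1+\zeta|/2$ over all these $\zeta$. We have $\rho_\beta<1$: for small $v$ this follows by continuity, and for other $v$ from $|\zeta|\le e^{-v\sin\beta}$. Also, $\zeta$ lies within $\cot\beta$ of the segment $[0,z]$, so convexity gives

$$\rho_\beta\le\rho+\tfrac12\cot\beta .$$

Now $|1-\zeta|\ge2-|1+\zeta|\ge2(1-\rho_\beta)$. By (13),

$$\big|\zeta^{-l_0}(\zeta\partial_\zeta)^M\Phi\big|\le CL^M\rho_\beta^{L-s}\,|\zeta|^{s+1-l_0}\le CL^M\rho_\beta^{L-s}\,e^{-v\sin\beta}.$$

Thus (22) is at most $Cq^L$ for every $q>\rho_\beta$. In general we set $\rho_*=\rho_\beta$. For simple atoms we set $\rho_*=\rho$ and choose $\beta$ so close to $\pi/2$ that $\rho_\beta<q$. ∎

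### 3.3 Stability of a single bond

**Lemma 3.** *There is $l_1\ge l_0$ such that $\|(1-N_bvt)^{-1}\|\le C$ for every diagonal $v$ with $0\le v\le1$ and $v=0$ for $l\le l_1$.*

*Proof.* Consider first $\omega=0$. On each of $\mathbf E$ and $\mathbf H$, $-\mathcal G_0$ is then the orthogonal projection onto gradients in $L^2(\mathbb R^3)$. Inside an atom it multiplies $u_\gamma(0)$ by $l/(2l+1)$, as follows by matching the potentials $r^lY_{lm}$ and $r^{-l-1}Y_{lm}$. Hence on the two atoms of the bond

$$\mathcal J(0)^*\mathcal G_0\mathcal J(0)=\tfrac12X-\mathrm{diag}\Big(\frac l{2l+1}\Big)\le0 .$$

Here $X$ is Hermitian, has only intersite blocks, and does not mix the two polarizations. The inequality gives $X\le1$. Changing the sign of the amplitudes on one atom turns $X$ into $-X$, so $\|X\|\le1$.

Let $\Pi=1-P_{l_1}$ and $X'=\Pi X\Pi$. By (3) and elliptic regularity, $\mathcal G_0(\omega)-\mathcal G_0(0)$ maps $L^2(B_j)$ boundedly into $H^1(B_i)$. The generators of rotations map $H^1$ into $L^2$, so $\|\Pi\mathcal J(0)^*f\|\le C\|f\|_{H^1}/l_1$. Combining this with (7) gives

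$$\Pi N_b\Pi=\tfrac12X'+O(1/l_1).$$

By (10), with $\tau=(1-\kappa)/(1+\kappa)$,

$$1-vt\,\Pi N_b\Pi=1-v\tau X'+O(1/l_1).\tag{23}$$

Fix a polarization and put $\theta=\theta_\alpha$. The map $\kappa\mapsto\tau$ takes the half-plane $\mathrm{Re}(e^{i\theta}\kappa)>0$ onto a disc containing zero. By convexity of the disc, $v\tau=(1-\kappa')/(1+\kappa')$, where the diagonal operator $\kappa'$ obeys bounds of the form (10), uniformly in $v$.

The equation $(1-v\tau X')c=f$ now reads

$$(1-X')c+\kappa'(1+X')c=(1+\kappa')f .$$

Take the scalar product with $c_+=(1+X')c$, multiply by $e^{i\theta}$, and take real parts. The left side becomes

$$\cos\theta\,\langle c,(1-X'^2)c\rangle+\mathrm{Re}\big(e^{i\theta}\langle c_+,\kappa'c_+\rangle\big)\ge C^{-1}\|c_+\|^2 .$$

Hence $\|c_+\|\le C\|f\|$. The equation then bounds $(1-X')c$, and so $\|c\|\le C\|f\|$.

This estimate holds all along the segment from $0$ to $v$, so $1-v\tau X'$ is invertible by the continuity method. For large $l_1$, (23) therefore has a uniformly bounded inverse. Finally,

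$$(1-N_bvt)^{-1}=1+N_b\Pi\,(1-vt\,\Pi N_b\Pi)^{-1}vt .\qquad∎$$

### 3.4 Convergence of the bands

*Proof of Theorem 1.* For $s\ge l_1$, Lemma 3 gives $\|S_b\|\le C$. We have

$$S_b=N_b+S_bhN_b=N_b+N_bhS_b .\tag{24}$$

By (24) and Lemma 2, both

$$T=\sum_{b\ne b'}S_bhN_{b'},\qquad T'=\sum_{b\ne b'}N_bhS_{b'}$$

have norm at most $Cq^L$. Equation (24) also gives

$$Q_L(1-Nh)=1-Th,\qquad (1-Nh)Q_L=1-T'h .$$

So $Q_L$ has a uniformly bounded inverse for large $L$.

Next, $Q_LG=F+S+T+ShF$. Since $d=1$ wherever $h\ne0$, we have $Q_Ld=d+Sh$. Insert $n=(1-w)n+h$ and $F+S=G+\Delta$. The terms $Sh$ cancel, leaving

$$Q_LA=A_L-Fh-(T+ShF)\,n .\tag{25}$$

Lemma 2 now gives (19). No estimate used a lower bound on the gap of a bond, which proves the uniformity. ∎

The operator $A_L$ differs from the identity by an operator of finite rank. By (19), $A$ is therefore Fredholm of index zero. The multiplicity of a Bloch frequency will mean its algebraic multiplicity as a characteristic value of $A(\omega)$.

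**Theorem 2.** *Let $q\in(\rho_*,1)$ and let $L$ be sufficiently large.*

*(i) The determinant of $M_L$ has no zero on a given compact subset of $\mathcal K$ that contains no Bloch pair $(\omega,k)$.*

*(ii) Fix $k$. Let $\omega_0$ be an isolated Bloch frequency, not a pole of $g_k$, of multiplicity $\mathfrak m$. Let $r$ be the order of the pole of $A^{-1}$ there. A fixed small disc about $\omega_0$ contains exactly $\mathfrak m$ zeros of $\det M_L$, counted with multiplicity. They satisfy*

$$|\omega_L-\omega_0|\le Cq^{L/r}.$$

*The associated fields approach Bloch waves in $L^2(\Omega)$ at the same rate.*

*(iii) Let $\varepsilon$ and $\mu$ be real and positive. Then $r=1$, and $\mathfrak m$ is the number of independent Bloch waves. Every zero in $\mathcal K$ lies within $Cq^L$ of a band, uniformly in $k$, band crossings included. A contour in the $\omega$-plane that lies in $\mathcal K$ with its interior, and keeps a distance greater than $Cq^L$ from the bands, encloses as many zeros as bands.*

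*Proof.* With respect to $P_L$ and $1-P_L$, the operator $A_L$ is block triangular, with diagonal blocks $M_L$ and $1$. Its characteristic values and their multiplicities are thus those of the zeros of $\det M_L$. By (19),

$$\|(Q_LA)^{-1}(A_L-Q_LA)\|\le Cq^L\|A^{-1}\| .\tag{26}$$

This proves (i).

We use the Gohberg–Sigal theorem [17]. It states that if $Z_0(\omega)$ is a holomorphic Fredholm family, $Z_1(\omega)$ is holomorphic, and $\|Z_0^{-1}Z_1\|<1$ on a contour, then $Z_0$ and $Z_0+Z_1$ have the same total multiplicity inside the contour.

Near $\omega_0$ we have $\|A^{-1}\|\le C|\omega-\omega_0|^{-r}$. So (26) is less than one in a small disc about $\omega_0$, outside a circle of radius $C'q^{L/r}$. This proves the assertions on frequencies in (ii).

A null vector $c$ of $M_L$ extends to the null vector

$$\tilde c=c+(1-P_L)(G+\Delta)(1-w)n\,c$$

of $A_L$. Normalize it by $\|\tilde c\|=1$. Then $\|A(\omega_0)\tilde c\|\le Cq^{L/r}$. Since $A(\omega_0)$ has closed range, $\tilde c$ lies within $Cq^{L/r}$ of its kernel. Applying $\mathcal G_kV\mathcal U$ gives the statement on fields.

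For (iii), the operator $(1+V)^{-1/2}\mathcal M(1+V)^{-1/2}$ with Bloch conditions is self-adjoint. Call its spectrum $\Sigma_k$. On the atoms,

$$(1-\mathcal G_kV)^{-1}=1+\omega\big(\mathcal M-\omega(1+V)\big)^{-1}V .$$

By (11), $\mathcal UA^{-1}=(1-\mathcal G_kV)^{-1}\mathcal J$. Hence

$$\|A^{-1}\|\le C/\mathrm{dist}(\omega,\Sigma_k)$$

uniformly on $\mathcal K$. All poles of $A^{-1}$ are therefore simple, which implies $\mathfrak m=\dim\ker A$. The remaining claims follow from (26) and the Gohberg–Sigal theorem. ∎

### 3.5 Finite bond matrices

Definition (14) still contains an infinite matrix. Replace $h$ there by $h'=hP_{L'}$, with $L'\ge L$, and call the result $S_b'$. Then

$$P_{L'}S_b'P_{L'}=(1-N_b'h')^{-1}N_b',\qquad N_b'=P_{L'}N_bP_{L'} .$$

With the polar axis along the bond, $m$ is conserved. The entries needed in (16) thus come from $2L+1$ linear systems of order at most $4L'$. These are solved once for each frequency and each type of bond, and serve for all $k$.

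**Theorem 3.** *There is a constant $K_0$ such that, for $L'\ge K_0L^2$, Theorems 1 and 2 remain true when $\Delta$ is formed from the $S_b'$.*

*Proof.* We use the weight method of Combes and Thomas [18]. Let $\sigma$ be the diagonal operator with entries $\nu/a_i$. For suitable $C_1$, $\delta_0>0$ and all $0\le\delta\le\delta_0$, the radii

$$a_i'=a_ie^{\delta/a_i},\qquad a_j'=a_je^{-(\delta+C_1\delta^2)/a_j}$$

satisfy $a_i'+a_j'\le a_i+a_j$. The modified balls are disjoint, so their translation matrix is bounded. Rescaling $u_\gamma$ gives

$$\|e^{\delta\sigma}N_b\,e^{-(\delta+C_1\delta^2)\sigma}\|\le C .$$

Let $\Pi_j$ now project on $j^2\le\sigma<(j+1)^2$, for $j=0,1,\dots$. For $j>j'$ take $\delta=\delta_0/(j'+1)$, and for $j<j'$ use $N_b=N_b^\dagger$. This yields

$$\|\Pi_jN_b\Pi_{j'}\|\le Ce^{-2\delta_0|j-j'|}.$$

Put $\Theta=\sum_j\min(j,j_0)\Pi_j$. Summing over the block diagonals gives

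$$\|e^{\lambda\Theta}N_be^{-\lambda\Theta}-N_b\|\le C\lambda$$

for small $\lambda>0$, uniformly in $j_0$. Lemma 3 applies to $h'$, which commutes with $\Theta$. A Neumann series therefore gives $\|e^{\lambda\Theta}S_b'e^{-\lambda\Theta}\|\le C$ for a fixed $\lambda>0$. Letting $j_0\to\infty$, we find

$$\|(1-P_{L'})S_b'P_L\|\le C\exp\Big[-\lambda\Big(\sqrt{L'/a_{\max}}-\sqrt{(L+1)/a_{\min}}\Big)\Big].$$

For large $K_0$ this is at most $Cq^L$. Since $S_b-S_b'=S_b(h-h')S_b'$ and $1-w=P_L(1-w)$, the operator $A_L$ changes by at most $Cq^L$. So (19) persists with the same $Q_L$, and the proof of Theorem 2 is unchanged. ∎

### 3.6 Variational principle

Consider the functional

$$\Lambda=\langle\Psi^\sharp,\,V(1-\mathcal G_kV)\Psi\rangle .$$

For $\mu=1$, real $\varepsilon$ and $\Psi^\sharp=\Psi$, it is the off-shell functional of [3], up to a factor.

Take $\Psi=\mathcal Uc$. Take $\Psi^\sharp=\mathcal U^\sharp c^\sharp$, where $\mathcal U^\sharp$ belongs to the complex conjugate medium and frequency and is built from $\bar\chi$. By Section 2.4 applied to that medium, $\mathcal U^{\sharp*}V\mathcal J=n$. Then (11) gives

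$$\Lambda=\langle c^\sharp,(nd-nGn)\,c\rangle .$$

By (9), the atoms enter only through the inward limits of $\chi$ and $\chi'/p$. No volume term remains, even for graded, magnetic or absorbing atoms.

The corrected functional is

$$\Lambda_L=\langle c^\sharp,\,(1-w)n\,M_L\,c\rangle .$$

When no retained $n$ vanishes, it is stationary in $c^\sharp$ precisely when $M_Lc=0$. For lossless media and real $\omega$ its matrix is Hermitian, because $d$, $n$ and $h$ are real and $G$ and $S_b$ are Hermitian.

## 4. Conclusions

Binomial weights and two-centre corrections make the photonic KKR method exponentially convergent for all periodic arrangements of non-overlapping spheres satisfying (2). The method needs only inward radial data, translation matrices and the standard structure constants. For simple frequencies, and for all bands of media with positive $\varepsilon$ and $\mu$, an accuracy $\delta$ is reached with a matrix of order $O(\log^2(1/\delta))$. This order is the one known for separated scalar scatterers, and it now holds for the Maxwell equations at contact.

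The factor $\rho$ is an upper bound, and we do not claim that it is optimal. The proofs exclude the free-photon poles, overlapping spheres and lossless negative permittivity. The estimates are asymptotic in $L$, and no numerical tests have been made.

## Appendix: Radial functions at complex angular momentum

We prove Lemma 1. Let $|\arg\nu|\le\beta<\pi/2$ with $|\nu|$ large, and let $z$ range over a compact subset of $\mathrm{Re}\,z>0$.

*Free solutions.* The power series gives $\hat\jmath_\nu(z)=1+O(1/\nu)$, and this holds for all bounded $z$. The connection formula for $\mathrm Y_\nu$ gives

$$\hat y_\nu(z)=\sum_{j\ge0}\frac{(z^2/4)^j}{j!\,(\nu-1)\cdots(\nu-j)}-\pi\cot(\pi\nu)\,\frac{(z/2)^{2\nu}\,\hat\jmath_\nu(z)}{\Gamma(\nu)\Gamma(\nu+1)} .$$

If $\nu$ is at distance at least $\frac14$ from the integers, the sum is $1+O(1/\nu)$. The last term is $O(1/\nu)$ by Stirling's formula. Since $\hat y_\nu$ is holomorphic in $\nu$, the maximum principle extends the estimate $\hat y_\nu=1+O(1/\nu)$ to the omitted discs. Cauchy's estimates give $O(1/\nu)$ for the $z$-derivatives of both functions.

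*Interior solutions for large $|\nu|$.* Define

$$I[\chi]=\frac a{|\nu|}\int_0^a\Big(|\chi'|^2+\frac{|\nu|^2}{r^2}|\chi|^2\Big)dr,$$

$$\mathfrak a[\chi]=\frac a\nu\int_0^a\Big[\frac1p\Big(|\chi'|^2+\frac{\nu^2-\frac14}{r^2}|\chi|^2\Big)-\omega^2\tilde p\,|\chi|^2\Big]dr .$$

Put $\theta=\theta_\alpha$. By (2), we can choose $\beta>0$ so that $\mathrm{Re}(e^{i(\theta+\beta')}/p)\ge C^{-1}$ for $|\beta'|\le\beta$. For a positive profile we may instead take $\theta=0$ and any $\beta<\pi/2$. For large $|\nu|$ the form $\mathfrak a$ is then bounded with respect to $I$, and

$$\mathrm{Re}(e^{i\theta}\mathfrak a[\chi])\ge C^{-1}I[\chi].$$

Apply the Lax–Milgram lemma, using the function $(r/a)^{|\nu|+1}$ to carry the boundary value. It gives a unique solution of (4) with $\chi(a)=1$ and finite $I$. This solution is holomorphic in $\nu$ and $\omega$, and $I[\chi]\le C$. Also

$$1=|\chi(a)|^2\le2\int_0^a|\chi\chi'|\,dr\le I[\chi].$$

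Integration by parts shows that

$$\kappa:=\frac a\nu\,\frac{\chi'}{p}\Big|_{r=a-}=\mathfrak a[\chi].$$

Hence $|\kappa|\le C$ and $\mathrm{Re}(e^{i\theta}\kappa)\ge C^{-1}$. In particular $|1+\kappa|\ge\cos\theta$.

For a homogeneous atom, $\chi$ is proportional to $r^{l+1}\hat\jmath_\nu(\omega\sqrt{\varepsilon\mu}\,r)$. Then $\kappa=1/p+O(1/\nu)$ for any $\beta<\pi/2$. So again $\kappa$ is holomorphic, bounded, and bounded away from $-1$.

At $r=a$, the quantities $\nu\xi$, $a\xi'$, $2\nu\eta$ and $-2a\eta'$ all equal $1+O(1/\nu)$. Substitution in (9) gives

$$\frac nd=\frac{1-\kappa+O(1/\nu)}{\frac12(1+\kappa)+O(1/\nu)} .$$

This proves (b) and (c), and shows that $d\ne0$ for large $l$.

With the normalization $d=1$ we have $\chi(a)=\xi(a)+t_l\eta(a)=O(1/l)$. Equation (5) and the bound on $I$ then give $\|U_\gamma\|\le C$. The lower bound follows from $(1-\mathcal G_0V)U_\gamma=u_\gamma$ and (7).

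*The remaining $l\le l_0$.* On a sufficiently short interval $(0,r_0)$ the form is coercive for every $l\ge1$, because $\int|\chi|^2\le r_0^2\int|\chi|^2/r^2$. There is thus a unique finite-energy solution with $\chi(r_0)=1$, and it is holomorphic in $\omega$. It extends to $r=a$ through the linear first-order system for $(\chi,\chi'/p)$. The norm (5) is bounded above by Gronwall's inequality, and below because $\chi(r_0)=1$. This completes the proof of (a). ∎

## References

[1] J. Korringa, *Physica* **13** (1947) 392; W. Kohn and N. Rostoker, *Phys. Rev.* **94** (1954) 1111.

[2] K. Ohtaka, *Phys. Rev.* B **19** (1979) 5057.

[3] A. Moroz, Inward and outward integral equations and the KKR method for photons, *J. Phys.: Condens. Matter* **6** (1994) 171.

[4] X. Wang, X.-G. Zhang, Q. Yu and B. N. Harmon, *Phys. Rev.* B **47** (1993) 4161; A. Moroz, *Phys. Rev.* B **51** (1995) 2068.

[5] X. Li, H. Chen and X. Gao, arXiv:2111.07272.

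[6] B. Fitzpatrick, E. De Sena and T. van Waterschoot, arXiv:2009.12143.

[7] M. Hassan and B. Stamm, arXiv:1902.01315.

[8] J. Zhang and J. Lai, arXiv:2608.26884.

[9] E. C. M. Vermolen, J. H. J. Thijssen, A. Moroz, M. Megens and A. van Blaaderen, *Opt. Express* **17** (2009) 6952.

[10] L. D. Faddeev, *Sov. Phys. JETP* **12** (1961) 1014.

[11] L. Durlofsky, J. F. Brady and G. Bossis, *J. Fluid Mech.* **180** (1987) 21.

[12] A. Broms, A.-K. Tornberg and A. H. Barnett, arXiv:2606.11273.

[13] H. Cheng and L. Greengard, *SIAM J. Appl. Math.* **58** (1998) 122; Z. Gan, S. Jiang, E. Luijten and Z. Xu, *SIAM J. Sci. Comput.* **38** (2016) B375.

[14] R. Zeller, P. H. Dederichs, B. Újfalussy, L. Szunyogh and P. Weinberger, *Phys. Rev.* B **52** (1995) 8807.

[15] J. P. Boyd, arXiv:1003.5263.

[16] *NIST Digital Library of Mathematical Functions.*

[17] I. C. Gohberg and E. I. Sigal, *Math. USSR-Sb.* **13** (1971) 603.

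[18] J. M. Combes and L. Thomas, *Commun. Math. Phys.* **34** (1973) 251.
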